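\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[text={145mm,200mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Exponential attractors of minimal dimension]{Exponential attractors of minimal dimension for the viscoelastic wave model with time-dependent memory kernels}
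\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the attractors of the aging viscoelastic wave model
\[
u_{tt}-[1+k_t(0)]\Delta u-\int_0^\infty\partial_sk_t(s)\Delta u(t-s)\dd s+f(u)=g
\]
in a bounded domain of $\R^3$. Li and Yang proved that it has a time-dependent exponential attractor of finite fractal dimension. Let $m$ be the largest number of nonpositive eigenvalues of $-\Delta+f'(\phi)$ over all equilibria $\phi$. We show that every exponential attractor has dimension at least $m$, and that the value $m$ is attained if $f$ is analytic, or if $f\in C^\infty$ and the equilibria are finitely many. The minimal dimension thus depends neither on the kernel nor on time. For $f\in C^2$ and finitely many equilibria we obtain a larger bound, which is also independent of the kernel. Our abstract criterion settles a conjecture of Ilyin, Kostianko and Zelik: the fractal and Hausdorff dimensions of the attractor of a gradient system with hyperbolic equilibria coincide in the $C^\infty$ class, whereas they can differ in every finite smoothness class.
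\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Viscoelastic wave model; time-dependent memory kernel; exponential attractors; fractal dimension; Morse index; Yomdin--Gromov lemma.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 37L30, 35B41, 35L05, 37C45, 45K05.

\section{Introduction}

This paper is devoted to the dimension of the attractors of the viscoelastic wave model
\begin{equation}\label{model}
u_{tt}-[1+k_t(0)]\Delta u-\int_0^\infty\partial_sk_t(s)\Delta u(t-s)\dd s+f(u)=g\quad\text{in }\Omega\times(\tau,\infty),
\end{equation}
with $u|_{\partial\Omega}=0$. Here $\Omega\subset\R^3$ is a smooth bounded domain, and the convex summable kernel $k_t(\cdot)$ changes with $t$. Conti, Danese, Giorgi and Pata \cite{CDGP} introduced the model to describe a solid that ages, for instance by passing gradually from long memory to the instantaneous viscosity of a Kelvin--Voigt material. Let $\mu_t=-\partial_sk_t$ and let $A=-\Delta$ with the Dirichlet condition. In terms of the history variable of Dafermos \cite{Daf}, the problem becomes
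\begin{align}
&u_{tt}+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\dd s+f(u)=g,\label{eq}\\
&\eta^t(s)=\begin{cases}u(t)-u(t-s),&s\le t-\tau,\\ \eta_\tau(s-t+\tau)+u(t)-u_\tau,&s>t-\tau,\end{cases}\label{eta}\\
&(u(\tau),u_t(\tau),\eta^\tau)=(u_\tau,v_\tau,\eta_\tau).\label{data}
\end{align}

It was shown in \cite{CDGP} that \eqref{eq}--\eqref{data} generates a process on time-dependent spaces in the sense of Conti, Pata and Temam \cite{CPT}. Conti, Danese and Pata \cite{CDP} obtained a regular global attractor and studied its Kelvin--Voigt limit. Exponential attractors \cite{EFNT,EMZ} were constructed by Danese, Geredeli and Pata \cite{DGP} for kernels independent of $t$. Li and Yang \cite{LY} constructed them for time-dependent kernels by the quasi-stability method of Chueshov and Lasiecka \cite{CL}. The dimension bound in \cite{LY} involves a packing number in a function space, which depends on Lipschitz constants and on the rate of dissipation. It does not say how many degrees of freedom the material has, or whether aging changes their number.

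The corresponding question has remained open for much simpler equations. If a semigroup has a Lyapunov function and hyperbolic equilibria, the Hausdorff dimension of its attractor is the largest instability index (Babin and Vishik \cite{BV}). Finite-dimensional reduction, however, rests on the fractal dimension \cite{Zel}, and the available bounds for it involve rates of expansion and contraction; see Bortolan, Caraballo, Carvalho and Langa \cite{BCCL}. For the wave equation with gradient nonlinearity and damping $\gamma u_t$, Ilyin, Kostianko and Zelik \cite{IKZ} proved that the Lyapunov dimension of a nontrivial attractor is of order $\gamma^{-1}$ as $\gamma\to0$. In the hyperbolic case the Hausdorff dimension stays bounded, and the fractal dimension lies between the two. They conjectured that the fractal and Hausdorff dimensions coincide for gradient systems with hyperbolic equilibria.

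Our purpose is to answer both questions. The strategy has three parts.

(i) We give an abstract criterion (Theorem \ref{abstract}) for processes whose trajectories make boundedly many passages between equilibria. In the $C^1$ class each passage adds its Morse index to the dimension bound.

(ii) In the $C^\infty$ class the sum of the indices can be replaced by their maximum. One passage is long enough to bring the trajectory exponentially close to the image of a finite-dimensional disc. Later passages may fold this disc. The reparametrization method of Yomdin \cite{Yom} and Gromov \cite{Gro} shows that the number of folds grows subexponentially, with no transversality assumption.

(iii) We verify the criterion for \eqref{eq}--\eqref{data} uniformly in time. The phase space moves and the kernel may collapse to a Dirac mass, so the linearized problem has no fixed generator whose spectrum could be used. We work instead with an indefinite quadratic form built from the energy.

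Our main result, Theorem \ref{main}, identifies the least possible dimension of an exponential attractor of \eqref{model} with the largest value of the Morse index plus the nullity of an equilibrium. For smooth $f$ and generic $g$, this is also the exact dimension of every section of the global attractor. Corollary \ref{gradient} proves the conjecture of \cite{IKZ} for $C^\infty$ semigroups, Theorem \ref{wave} treats damped wave equations, and Theorem \ref{counter} disproves the conjecture in every finite smoothness class. That counterexample is a gradient flow in $\R^3$. We do not know whether the exact formula for \eqref{model} can fail when $f$ is only $C^2$, or when $f$ is not analytic and there are infinitely many equilibria.

Section 2 contains the abstract criterion. Section 3 lists the assumptions and states the main theorem. Section 4 provides the estimates, and Section 5 completes the proof. Section 6 deals with damped wave equations and with the counterexample.

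\section{Time-dependent exponential attractors}

For a subset $K$ of a Banach space $X$, let $N(K,\e)$ be the least number of closed balls of radius $\e$ that cover $K$. We write
\[
\dim_f(K;X)=\limsup_{\e\to0}\frac{\ln N(K,\e)}{\ln(1/\e)},\qquad \dist_X(K,K')=\sup_{x\in K}\inf_{y\in K'}\|x-y\|_X,
\]
and $\dim_H$ stands for the Hausdorff dimension. A family of sets $D(t)\subset X_t$ is \emph{uniformly bounded} if the norms of its elements are bounded independently of $t$.

\begin{definition}[\cite{CPT,LY}]
Let $U(t,\tau):X_\tau\to X_t$, $t\ge\tau$, be a process, that is, $U(\tau,\tau)=I$ and $U(t,s)U(s,\tau)=U(t,\tau)$. Its \emph{global attractor} is the smallest uniformly bounded family of compact sets $A(t)$ such that $\dist_{X_t}(U(t,\tau)D(\tau),A(t))\to0$ as $\tau\to-\infty$, for all $t$ and all uniformly bounded $D$. An \emph{exponential attractor} is a uniformly bounded family of compact sets $E(t)$ such that $\sup_t\dim_f(E(t);X_t)<\infty$, $U(t,\tau)E(\tau)\subset E(t)$, and, for some $\beta>0$ and all uniformly bounded $D$,
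\[
\dist_{X_t}(U(t,\tau)D(\tau),E(t))\le C(D)e^{-\beta(t-\tau)}\quad\text{whenever }t-\tau\ge\tau(D).
\]
\end{definition}

We state the criterion in discrete time. Let $X_n$, $n\in\mathbb Z$, be Banach spaces, let $S_n:X_n\to X_{n+1}$, and put $S(n,a)=S_{n-1}\circ\dots\circ S_a$. An \emph{orbit} is a sequence $(x_j)_{a\le j\le n}$ with $x_{j+1}=S_jx_j$. We assume that a Banach space $Y$ is contained isometrically in every $X_n$. We also fix nonempty compact sets $\NN_1,\dots,\NN_q\subset Y$ of common fixed points of the maps $S_n$, and denote their union by $\NN$.

\begin{definition}
An orbit $(x_j)_{a\le j\le n}$ has a \emph{$(\delta,\ell)$-itinerary} if there are disjoint, possibly empty, intervals of integers $I_1,\dots,I_q\subset[a,n]$ and points $\phi_i\in\NN_i$ such that $\|x_j-\phi_i\|\le\delta$ for $j\in I_i$, and at most $\ell$ integers of $[a,n]$ lie outside $\bigcup_iI_i$.
\end{definition}

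The next notion is a form of the cone condition from the theory of inertial manifolds \cite{MS}.

\begin{definition}
Let $\rho>0$. A \emph{$\rho$-splitting} at $\phi\in\NN$ consists of a finite-dimensional subspace $Y_\phi\subset Y$, linear projections $P_n$ of $X_n$ onto $Y_\phi$, and functions $V_n:X_n\to\R$ such that
\begin{gather}
\|P_n\|\le C,\qquad|V_n(x)-V_n(y)|\le C(\|x\|+\|y\|)\|x-y\|,\label{sp1}\\
V_n\le0\ \text{ on }Y_\phi,\qquad V_n\ge0\ \text{ on }\ker P_n,\label{sp2}\\
V_{n+1}(DS_n(\phi)x)\le\rho V_n(x)-c\|x\|^2,\label{sp3}
\end{gather}
with constants $C,c>0$ independent of $n$. Its \emph{dimension} is $\dim Y_\phi$. We put $D_\phi=\{\phi+y:\ y\in Y_\phi,\ \|y\|\le1\}$.
\end{definition}

\begin{theorem}\label{abstract}
Let $B_n\subset X_n$ be a uniformly bounded family of nonempty closed sets with $S_nB_n\subset B_{n+1}$. Assume that
\begin{description}
\item[$(H_1)$] $S_n$ is $C^1$, and $DS_n$ is bounded and uniformly continuous on $\{\|x\|\le R\}$ for every $R$, uniformly in $n$;
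\item[$(H_2)$] for every $\delta>0$ there is $\ell$ such that every orbit $(x_j)_{a\le j\le n}$ with $x_a\in B_a$ has a $(\delta,\ell)$-itinerary;
\item[$(H_3)$] every $\phi\in\NN_i$ has a $\rho_\phi$-splitting with $\rho_\phi<1$ and of dimension at most $k_i$.
\end{description}
Put $k=k_1+\dots+k_q$. Then there are compact sets $E_n\subset B_n$ and constants $\beta,C>0$ such that, for all $a\le n$,
\begin{equation}\label{concl}
S_nE_n\subset E_{n+1},\qquad\dist_{X_n}(S(n,a)B_a,E_n)\le Ce^{-\beta(n-a)},\qquad\dim_f(E_n;X_n)\le k.
\end{equation}
The same conclusion holds with $k=\max_ik_i$ if, in addition,
\begin{description}
\item[$(H_\infty)$] $S_n$ is $C^\infty$, and $\sup_n\sup_{\|x\|\le R}\|D^jS_n(x)\|<\infty$ for all $j\ge1$ and $R>0$.
\end{description}
\end{theorem}

\begin{corollary}\label{gradient}
Let $S$ be the time-one map of a semigroup on a Banach space $X$ with a compact global attractor $\mathcal A$. Assume that $S$ is $C^\infty$, with derivatives of each order bounded on bounded sets. Assume that the set $\NN$ of equilibria is finite, and that each $\phi\in\NN$ is hyperbolic with finite instability index $\ind\phi$. If there is a continuous function $\LL$ on $\mathcal A$ with $\LL(Sx)<\LL(x)$ for $x\notin\NN$, then
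\[
\dim_f\mathcal A=\dim_H\mathcal A=\max_{\phi\in\NN}\ind\phi .
\]
\end{corollary}

The proofs need some preparation. We begin with the dynamics near one equilibrium.

\begin{lemma}\label{local}
Let $(H_1)$ hold and let $\phi\in\NN$ have a $\rho$-splitting. There are $K,\delta_\phi>0$ with the following properties for all $a<b$.
\begin{enumerate}[(i)]
\item If two orbits stay within distance $\delta_\phi$ of $\phi$ for $a\le j\le b$, their difference satisfies
\[
\|w_b\|\le K\big(\rho^{(b-a)/2}\|w_a\|+\|P_bw_b\|\big).
\]
\item If $\rho<1$ and $(x_j)$ is such an orbit, there is an orbit $(y_j)$ with $y_a\in D_\phi$ and $\|x_j-y_j\|\le\rho^{(j-a)/2}$ for $a\le j\le b$.
\item Every $\xi\in Y_\phi$ with $\|\xi\|\le\delta_\phi\min\{1,\rho^{(b-a)/2}\}$ equals $P_b(y_b-\phi)$ for some orbit with $y_a\in D_\phi$ and $\|y_j-\phi\|\le1$ for $a\le j\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
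Translate $\phi$ to $0$ and put $M_n=DS_n(0)$. Let $\pi$ be the radial retraction onto the ball of radius $\delta\le1$; it is $2$-Lipschitz. The map $\widetilde S_n=M_n+(S_n-M_n)\circ\pi$ agrees with $S_n$ on that ball. By $(H_1)$, the Lipschitz constant of $\widetilde S_n-M_n$ tends to $0$ with $\delta$, uniformly in $n$. In view of \eqref{sp1} and \eqref{sp3}, we can fix $\delta$ so that the difference of any two $\widetilde S$-orbits satisfies
\[
V_{j+1}(w_{j+1})\le\rho V_j(w_j)-\tfrac c2\|w_j\|^2 .
\]
Multiply by $\rho^{a-j-1}$, sum over $a\le j<b$, and use $\|w_b\|\le C\|w_{b-1}\|$. This gives
\[
\Sigma:=\sum_{j=a}^b\rho^{a-j}\|w_j\|^2\le C\big[V_a(w_a)-\rho^{a-b}V_b(w_b)\big].
\]
By \eqref{sp1} and \eqref{sp2},
\begin{align*}
V_a(w_a)&\le V_a(w_a)-V_a(P_aw_a)\le C\|w_a\|\,\|w_a-P_aw_a\|,\\
-V_b(w_b)&\le V_b(w_b-P_bw_b)-V_b(w_b)\le C\|w_b\|\,\|P_bw_b\|.
\end{align*}
Both $\|w_a\|$ and $\rho^{(a-b)/2}\|w_b\|$ are at most $\Sigma^{1/2}$. Hence, for $a\le j\le b$,
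\begin{equation}\label{master}
\|w_j\|\le K_0\big(\rho^{(j-a)/2}\|w_a-P_aw_a\|+\rho^{(j-b)/2}\|P_bw_b\|\big).
\end{equation}
Put $K=K_0(1+\sup_n\|P_n\|)$ and $\delta_\phi=\delta/(1+K)$. Then (i) follows.

Consider the continuous map $y\mapsto P_b\widetilde S(b,a)y$ of $Y_\phi$ into itself. By \eqref{master} with $j=a$, it is injective with a Lipschitz inverse. Its image is therefore closed, and it is open by invariance of domain. So the map is onto.

For (ii), choose $y_a\in Y_\phi$ whose $\widetilde S$-orbit has $P_by_b=P_bx_b$. Then \eqref{master} gives $\|x_j-y_j\|\le K\delta_\phi\rho^{(j-a)/2}$. For (iii), choose $y_a\in Y_\phi$ with $P_by_b=\xi$. Comparison with the zero orbit gives $\|y_j\|\le K_0\rho^{(j-b)/2}\|\xi\|$. In both cases $\|y_j\|\le\delta$, so $(y_j)$ is an orbit of the original maps.
\end{proof}

Let $Q=(0,1)^k$, where $\R^k$ carries the maximum norm. We quote the Yomdin--Gromov algebraic lemma \cite{Yom,Gro} in the form that we need. Complete proofs are given in \cite{PW,Bur,BN}.

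\begin{lemma}\label{algebraic}
Let $\Sigma$ be the set of common zeros in $(0,1)^d$ of at most $d$ real polynomials of degree at most $r$, and let $\dim\Sigma\le k$. Then $\Sigma$ is covered by the images of at most $C(d,k,r)$ maps $Q\to\Sigma$ of class $C^r$ whose partial derivatives of orders $1,\dots,r$ are bounded by $1$.
\end{lemma}

For a $C^r$ map $\chi$ from $Q$ to a Banach space, put $|\chi|_j=\sup_Q\|D^j\chi\|$. We call $\chi$ an \emph{$(r,\delta)$-chart} if $|\chi|_j\le\delta$ for $1\le j\le r$. The image of such a chart has diameter at most $\delta$. For $M\ge1$, the cube $Q$ is covered by at most $(3M)^k$ open subcubes of side $1/M$. Restricting $\chi$ to one of them and rescaling divides the bound for $|\chi|_j$ by $M^j$. We refer to this operation as \emph{subdivision}.

The next two lemmas adapt the volume growth argument of \cite{Yom,Gro} to maps between different Banach spaces.

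\begin{lemma}\label{repar}
There is $C_*=C_*(k,r)$ with the following property. Let $X$ be a Banach space, let $\chi:Q\to X$ be $C^r$ with $|\chi|_r\le M\delta$, $M\ge1$, and let $\BB\subset X$ be a ball of radius $\delta$. Then $\chi(Q)\cap\BB$ is covered by the images of at most $C_*M^{k/r}$ $(r,\delta)$-charts.
\end{lemma}

\begin{proof}
We may assume that $\BB$ is the unit ball. After subdivision into at most $3^kM^{k/r}$ pieces, we may also assume that $M=1$. Let $p$ be the Taylor polynomial of $\chi$ of degree $r-1$ at the center of $Q$. Then $|\chi-p|_j\le1$ for $0\le j\le r$.

The coefficients of $p$ span a subspace whose dimension $d$ is bounded in terms of $k$ and $r$. By Auerbach's lemma, it has a basis of unit vectors $z_1,\dots,z_d$ whose coordinate functionals have norm one. Write $p=\sum_ip_iz_i$ with real polynomials $p_i$. If $\|\chi(x)\|\le1$, then $|p_i(x)|\le2$ for all $i$. Hence $x$ lies in the projection of
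\[
\Sigma=\{(x,y)\in Q\times(0,1)^d:\ p_i(x)=6y_i-3,\ 1\le i\le d\}.
\]
Lemma \ref{algebraic} covers $\Sigma$ by the images of at most $C(k,r)$ maps $(\xi,\zeta)$. For each of them,
\[
\chi\circ\xi=\sum_i(6\zeta_i-3)z_i+(\chi-p)\circ\xi
\]
is an $(r,C(k,r))$-chart. One more subdivision finishes the proof.
\end{proof}

\begin{lemma}\label{growth}
Let $(H_\infty)$ hold, let $D$ be a bounded subset of an affine subspace of $Y$ of dimension at most $k$, and let $R,\varsigma>0$. There is $\delta>0$ such that for every $\ell$ there is $C$ with the following property. For $a\le n$, let $\Gamma$ be the set of endpoints $y_n$ of those orbits $(y_j)_{a\le j\le n}$ which start in $D$, satisfy $\|y_j\|\le R$, and have a $(\delta/2,\ell)$-itinerary. Then
\[
N(\Gamma,\e)\le Ce^{\varsigma(n-a)}\e^{-k},\qquad0<\e\le1.
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Let $\Lambda\ge1$ satisfy $\|DS_j(x)\|\le e^\Lambda$ for $\|x\|\le R$. Choose $r$, and then $p$, so that
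\[
k\Lambda/r\le\varsigma/4,\qquad2^{k/r}C_*(k,r)\le e^{\varsigma p/4}.
\]
Put $M=2e^{\Lambda p}$ and $G_j=S(j+p,j)$. The maps $S_j$ have a common fixed point, so they send balls into balls uniformly in $j$. Thus the derivatives of $G_j$ up to order $r+1$ are uniformly bounded on $\{\|x\|\le R+1\}$.

Let $\delta\le1$, and let $\chi$ be an $(r,\delta)$-chart whose image contains a point $y_j$ of an orbit as in the statement, with $j+p\le n$. On this image, $\|DG_j\|\le e^{\Lambda p}+C\delta$. In the chain rule for $D^i(G_j\circ\chi)$, every term other than $DG_j(\chi)D^i\chi$ contains at least two derivatives of $\chi$ as factors. We can therefore fix $\delta$ so small that
\begin{equation}\label{faa}
|G_j\circ\chi|_i\le e^{\Lambda p}\delta+C\delta^2\le M\delta,\qquad1\le i\le r.
\end{equation}

Take a finite $\delta/2$-net of $\NN$. Sort the orbits according to the intervals $I_i$ of their itineraries and the net points closest to the $\phi_i$. There are at most $C(n-a+2)^{2q}$ classes. Fix one of them. For $j=a,a+p,a+2p,\dots$ we cover the points $y_j$ of this class by $(r,\delta)$-charts, always discarding the charts that miss these points. At $j=a$ a bounded number of affine charts suffices.

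Consider the step from $j$ to $j+p$. If $j+p\in I_i$, all the points $y_{j+p}$ lie in one ball of radius $\delta$. By \eqref{faa} and Lemma \ref{repar}, each old chart then produces at most $C_*M^{k/r}\le e^{\varsigma p/2}$ new ones. If $j+p$ lies in no $I_i$, we subdivide $G_j\circ\chi$ into at most $(3M)^k$ charts. This second case occurs at most $\ell$ times.

We stop when fewer than $p$ steps remain, with at most $Ce^{\varsigma(n-a)/2}$ charts. The remaining steps are uniformly Lipschitz, so each chart contributes at most $C\e^{-k}$ balls of radius $\e$. Summing over the classes proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{abstract}}]
In both cases we first find $\beta,C_0>0$ such that, for every $\varsigma>0$,
\begin{equation}\label{cover}
N\big(S(n,a)B_a,\ C_0e^{-\beta(n-a)}\big)\le C_\varsigma e^{(k\beta+\varsigma)(n-a)},\qquad a\le n.
\end{equation}
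All constants will be independent of the initial index, which we take to be $0$.

Cover each $\NN_i$ by finitely many balls of radii $\delta_\phi/2$ with centers $\phi\in\NN_i$, where $\delta_\phi$ comes from Lemma \ref{local}. Let $\delta_*$ be the least of these radii, and let $e^{-\alpha}<1$ be the largest $\rho_\phi^{1/2}$ among the centers. Apply $(H_2)$ with $\delta=\delta_*$, obtaining $\ell$. Every orbit $(x_j)_{0\le j\le n}$ with $x_0\in B_0$ then has an itinerary in which $\phi_i$ is one of the chosen centers and $\|x_j-\phi_i\|\le\delta_{\phi_i}$ on $I_i$. Let $R$ bound the sets $B_j$, and let $\Lambda\ge1$ satisfy $\|DS_j(x)\|\le e^\Lambda$ for $\|x\|\le R+1$.

\emph{Step 1. Estimate \eqref{cover} with $k=\sum k_i$.}
There are at most $C(n+2)^{2q}$ choices of the intervals $I_i=[a_i,b_i]$ and the centers $\phi_i$. Let $w$ be the difference of two orbits with the same choice. Apply Lemma \ref{local}(i) on each interval with $a_i<b_i$, and the Lipschitz bound at the other steps, of which there are at most $\ell+q$. Since $\sum(b_i-a_i)\ge n-\ell-q$, we obtain
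\[
\|w_n\|\le C\Big(e^{-\alpha n}\|w_0\|+\sum_i\|P^{(i)}_{b_i}w_{b_i}\|\Big).
\]
Here the sums run over the nonempty intervals, and $P^{(i)}$ denotes the projections of the splitting at $\phi_i$. The vectors $(P^{(i)}_{b_i}x_{b_i})_i$ range in a bounded subset of a space of dimension at most $k$. Divide this set into at most $Ce^{k\alpha n}$ cells of diameter at most $e^{-\alpha n}$. This yields \eqref{cover} with $\beta=\alpha$.

\emph{Step 2. Estimate \eqref{cover} with $k=\max k_i$, under $(H_\infty)$.}
Put $J=\ell+q$, $\lambda=1+\Lambda/\alpha$ and $\beta=\Lambda\lambda^{-J}$. The nonempty intervals $I_i$ and the remaining single indices divide $[0,n]$ into at most $J$ consecutive blocks. We claim that some block $[a,b]$ satisfies
\begin{equation}\label{long}
\alpha(b-a+1)-\Lambda(n-b)\ge\beta(n+1).
\end{equation}
Suppose not, and let $s_i$ be the number of indices after the $i$-th block. Then $s_{i-1}<\lambda s_i+\beta(n+1)/\alpha$ for every block, and the last $s_i$ is zero. Hence $n+1=s_0<\beta(n+1)\lambda^J/\Lambda=n+1$, a contradiction.

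If $\beta(n+1)\le\alpha$, then \eqref{cover} holds with a single ball, provided that $C_0\ge Re^\alpha$. Otherwise \eqref{long} forces $b>a$, so the block is one of the intervals $I_i$. Lemma \ref{local}(ii), followed by the Lipschitz bound, gives an orbit $(y_j)_{a\le j\le n}$ with $y_a\in D_{\phi_i}$ and
\begin{equation}\label{shadow}
\|x_j-y_j\|\le
\begin{cases}
e^{-\alpha(j-a)},&a\le j\le b,\\
e^{-\alpha(b-a)+\Lambda(j-b)}\le e^{\alpha-\beta(n+1)},&b\le j\le n.
\end{cases}
\end{equation}
The right-hand side is at most $1$, so the Lipschitz bound applies at each step and $\|y_j\|\le R+1$.

Given $\varsigma>0$, let $\delta$ be provided by Lemma \ref{growth} for the disc $D_{\phi_i}$ and the radius $R+1$. By $(H_2)$, the orbit $(x_j)$ has a $(\delta/4,\ell')$-itinerary with $\ell'=\ell'(\delta)$. By \eqref{shadow}, there are $n_0$ and $j_0$, depending on $\delta$, such that $\|x_j-y_j\|\le\delta/4$ when $n\ge n_0$ and $j\ge a+j_0$. So $(y_j)$ has a $(\delta/2,\ell'+j_0+n_0)$-itinerary; for $n<n_0$ we take all its intervals empty. Apply Lemma \ref{growth} with $\e=e^{-\beta n}$, and sum over $a\in[0,n]$ and over the finitely many centers. Together with \eqref{shadow} for $j=n$, this gives
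\[
N\big(S(n,0)B_0,(1+e^\alpha)e^{-\beta n}\big)\le C_\varsigma(n+1)e^{(k\beta+\varsigma)n}.
\]
Since $\beta$ does not depend on $\varsigma$, estimate \eqref{cover} follows.

\emph{Step 3. Construction of $E_n$.}
We use the scheme of \cite{EMZ,LY}. Let $W_j(n)\subset S(n,n-j)B_{n-j}$ be a $2C_0e^{-\beta j}$-net of least cardinality. Put
\[
E_n^j=\bigcup_{l=0}^{j-1}S(n,n-l)W_{j-l}(n-l),\qquad E_n=\overline{\bigcup_{j\ge1}E_n^j}.
\]
Then $W_j(n)\subset E_n^j\subset S(n,n-j)B_{n-j}$ and $S_nE_n^j\subset E_{n+1}^{j+1}$. This gives $E_n\subset B_n$ and the first two assertions of \eqref{concl}. Moreover,
\[
E_n\subset\bigcup_{i<j}E_n^i\ \cup\ \overline{S(n,n-j)B_{n-j}}.
\]
By \eqref{cover}, $N(E_n,C_0e^{-\beta j})\le C_\varsigma(1+j^2)e^{(k\beta+\varsigma)j}$ for all $j\geq1$ and $\varsigma>0$. Thus $E_n$ is compact and $\dim_fE_n\le k$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{gradient}}]
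Take $X_n=Y=X$, $S_n=S$ and $B_n=\mathcal A$. At $\phi\in\NN$, write $x=x^s+x^u$ according to the stable and unstable subspaces of $DS(\phi)$. Choose $\theta\in(0,1)$ and an equivalent norm with $|DS(\phi)x^s|\le\theta|x^s|$ and $|DS(\phi)x^u|\ge\theta^{-1}|x^u|$. Then $Px=x^u$ and $V(x)=|x^s|^2-|x^u|^2$ define a $\rho$-splitting of dimension $\ind\phi$ for every $\rho\in(\theta^2,\theta^{-2})$.

Let $c_1,\dots,c_q$ be the values of $\LL$ on $\NN$, and let $\NN_i=\NN\cap\LL^{-1}(c_i)$. For small $\varsigma>0$ and an orbit $(x_j)_{a\le j\le n}$ in $\mathcal A$, let $I_i$ be the interval of those $j<n$ for which both $\LL(x_j)$ and $\LL(x_{j+1})$ belong to $(c_i-\varsigma,c_i+\varsigma)$. On $I_i$ we have $\LL(x_j)-\LL(Sx_j)<2\varsigma$. By compactness, $x_j$ is then as close to $\NN_i$ as we wish once $\varsigma$ is small. By continuity of $S$, it is close to the same equilibrium for all $j\in I_i$. With at most $q+1$ exceptions, the other indices satisfy $\min_i|\LL(x_j)-c_i|\ge\varsigma$. At each of them $\LL$ drops by at least some $c(\varsigma)>0$, so their number is bounded. This proves $(H_2)$.

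Since $S\mathcal A=\mathcal A$, Theorem \ref{abstract} gives $\mathcal A\subset E_0$, and so $\dim_f\mathcal A\le\max\ind\phi$. For the converse, apply Lemma \ref{local}(iii) with $\rho>1$ and let $a\to-\infty$. As $\mathcal A$ attracts $D_\phi$, the set $P(\mathcal A-\phi)$ contains a ball of $Y_\phi$. Hence $\dim_H\mathcal A\ge\ind\phi$.
\end{proof}

\section{Preliminaries and main results on the model}

Let $H=L^2(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $H^\sigma=D(A^{\sigma/2})$ with $\|u\|_\sigma=\|A^{\sigma/2}u\|$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. We set
\[
\MM^\sigma_t=L^2_{\mu_t}(\R^+;H^{\sigma+1}),\qquad\HH_t^\sigma=H^{\sigma+1}\times H^\sigma\times\MM_t^\sigma,
\]
with the Hilbert product norm. The closed ball of radius $R$ about $0$ in $\HH^\sigma_t$ is $\BB_t^\sigma(R)$. The index $\sigma=0$ is dropped. We identify $u\in H^2$ with $(u,0,0)\in\HH^1_t$. The letter $\mathcal Q$ denotes an increasing function. Neither $\mathcal Q$ nor the constants $C,c>0$ depend on $t$ or $\tau$.

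\subsection{Assumptions and known results}
Our standing hypotheses are those of \cite{CDP,LY}.

\begin{assumption}\label{ass}
(i) $g\in H$, $f\in C^2(\R)$, $f(0)=0$, and
\[
|f''(u)|\le C(1+|u|),\qquad\liminf_{|u|\to\infty}f'(u)>-\lambda_1.
\]
(ii) The kernel $\mu_t(s)\ge0$, with mass $\kappa(t)=\int_0^\infty\mu_t(s)\dd s$, satisfies:
\begin{description}
\item[$(M_1)$] each $\mu_t(\cdot)$ is nonincreasing, absolutely continuous and summable;
\item[$(M_2)$] $\mu_t(s)\le K_\tau(t)\mu_\tau(s)$ for $t\ge\tau$, with $K_\tau\in L^1_{loc}[\tau,\infty)$;
\item[$(M_3)$] for a.e.\ $s$ the map $t\mapsto\mu_t(s)$ is differentiable on $\R$, and $\mu,\partial_t\mu\in L^\infty_{loc}(\R\times\R^+)$;
\item[$(M_4)$] $\partial_t\mu_t+\partial_s\mu_t+\delta_0\kappa(t)\mu_t\le0$ for some $\delta_0>0$, all $t$ and a.e.\ $s$;
\item[$(M_5)$] $\inf_t\kappa(t)>0$;
\item[$(M_6)$] $\int_0^\infty|\partial_t\mu_t(s)|\dd s\le C\kappa(t)^2$;
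\item[$(M_7)$] $\mu_t(0)\le C\kappa(t)^2$;
\item[$(M_8)$] for each compact interval $I$ there is $s_0>0$ with $\int_{s_0}^{1/s_0}\mu_t(s)\dd s\ge\kappa(t)/2$ for $t\in I$.
\end{description}
\end{assumption}

These conditions allow $\kappa(t)\to\infty$, as in the transition to the Kelvin--Voigt model \cite{CDP}. A \emph{solution} is a triple $z=(u,u_t,\eta)$ such that, locally in time, $(u,u_t)\in L^\infty(H^1\times H)$ and $u_{tt}\in L^1(H^{-1})$, equation \eqref{eq} holds in $H^{-1}$ for a.e.\ $t$, and \eqref{eta}--\eqref{data} hold.

\begin{lemma}\label{known}
Let Assumption \ref{ass} hold.
\begin{enumerate}[(i)]
\item \cite{CDGP}, \cite[Theorem 3.3]{LY} Each $z_\tau\in\HH_\tau$ has a unique global solution $z(t)=U(t,\tau)z_\tau$. On $\BB_\tau(R)$, the map $U(t,\tau):\HH_\tau\to\HH_t$ has Lipschitz constant at most $\mathcal Q(R)e^{\mathcal Q(R)(t-\tau)}$.
\item \cite{CDP} There are $R_0,\omega_0>0$ such that $\|U(t,\tau)z\|_{\HH_t}\le\mathcal Q(\|z\|_{\HH_\tau})e^{-\omega_0(t-\tau)}+R_0$. The process has a global attractor $A(t)$, and $U(t,\tau)A(\tau)=A(t)$.
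\item \cite[Lemma 4.9]{LY} $\|U(t,\tau)z\|_{\HH^1_t}\le\mathcal Q(\|z\|_{\HH^1_\tau})$ for all $t\ge\tau$.
\item \cite[Theorem 3.5]{LY} There are $R_1,\omega_1>0$ such that, for all $R>0$ and $t\ge\tau$,
\[
\dist_{\HH_t}\big(U(t,\tau)\BB_\tau(R),\BB_t^1(R_1)\big)\le\mathcal Q(R)e^{-\omega_1(t-\tau)}.
\]
\end{enumerate}
\end{lemma}

\subsection{Main results}
With $F(u)=\int_0^uf(s)\dd s$, define
\[
\FF(u)=\|u\|_1^2+2\langle F(u),1\rangle-2\langle g,u\rangle,\qquad G(u)=Au+f(u)-g.
\]
Let $\NN=\{\phi\in H^2:G(\phi)=0\}$ be the set of equilibria, and let $\CC=\FF(\NN)$. The set $\NN$ contains the minimizers of $\FF$. It is bounded in $H^1$, hence in $H^2$, and the identity $\phi=A^{-1}(g-f(\phi))$ shows that it is compact in $H^2$.

For $\phi\in\NN$, let $m_-(\phi)$ be the number of negative eigenvalues of $L_\phi=A+f'(\phi)$, and let $m(\phi)$ be the number of nonpositive ones, counted with multiplicity. They are bounded on $\NN$ because $f'$ is bounded below. Put
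\[
m_-=\max_{\phi\in\NN}m_-(\phi),\qquad m=\max_{\phi\in\NN}m(\phi),\qquad m_\Sigma=\sum_{c\in\CC}\ \max_{\phi\in\NN,\ \FF(\phi)=c}m(\phi).
\]
None of these numbers involves the memory kernel.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and consider the process $U(t,\tau):\HH_\tau\to\HH_t$.
\begin{enumerate}[(i)]
\item Every exponential attractor satisfies $\dim_f(E(t);\HH_t)\ge m$ for all $t$. The global attractor satisfies $\dim_H(A(t);\HH_t)\ge m_-$ for all $t$.
\item If $\NN$ is finite, there is an exponential attractor, uniformly bounded in $\HH^1_t$, with $\dim_f(E(t);\HH_t^1)\le m_\Sigma$ for all $t$.
\item If $f$ is real-analytic, or if $f\in C^\infty$ and $\NN$ is finite, there is an exponential attractor, uniformly bounded in $\HH^1_t$, with
\[
\dim_f(E(t);\HH_t)=\dim_f(E(t);\HH^1_t)=m\quad\text{for all }t\in\R.
\]
\end{enumerate}
\end{theorem}

The rate of attraction and the constants in the covering estimates may depend on the kernel.

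\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold, and measure dimensions in $\HH_t$.
\begin{enumerate}[(i)]
\item For all $g$ in an open dense subset of $H$, we have $m\le\dim_fA(t)\le m_\Sigma<\infty$ for all $t$. If also $f\in C^\infty$, then $\dim_fA(t)=\dim_HA(t)=m$ for these $g$ and all $t$.
\item If $f$ is real-analytic and $f'\ge-b$ with $b>0$, then for every $g\in H$ and all $t$,
\[
\dim_fA(t)\le m\le\#\{j:\lambda_j\le b\}\le\frac{|\Omega|}{6\pi^2}\Big(\frac{5b}3\Big)^{3/2}.
\]
For $f(u)=u^3-bu$ and $g=0$, the second inequality is an equality. So is the first if $b$ is not an eigenvalue of $A$.
\end{enumerate}
\end{corollary}

\section{Some key estimates}

Assumption \ref{ass} is in force in this section. We write $W'\le\varphi$ to mean that $W(b)\le W(a)+\int_a^b\varphi\dd t$ for all $a<b$. Such a function $W$ is the sum of a nonincreasing function and an absolutely continuous one. Therefore the product rule with $e^{\vartheta t}$, and Gronwall's argument, apply as usual.

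Consider the linear problem
\begin{equation}\label{lin}
p_{tt}+Ap+A\mathsf m+h(t)=0,\qquad\mathsf m(t)=\int_0^\infty\mu_t(s)\psi^t(s)\dd s,
\end{equation}
where $\psi$ is obtained from $p$ and $\psi_\tau$ as in \eqref{eta}. Put $\zeta=(p,p_t,\psi)$ and
\[
\DD(t)=-\int_0^\infty[\partial_t\mu_t(s)+\partial_s\mu_t(s)]\|\psi^t(s)\|_1^2\dd s,\qquad\Psi(t)=-\frac2{\kappa(t)}\langle\mathsf m(t),p_t(t)\rangle .
\]
We have $\|\mathsf m\|_1^2\le\kappa\|\psi\|^2_{\MM_t}$. Hence $(M_4)$ and $(M_5)$ give
\begin{equation}\label{basic}
\|\mathsf m\|_1^2+\|\psi\|^2_{\MM_t}\le C\DD,\qquad|\Psi|\le C\|\psi\|_{\MM_t}\|p_t\|.
\end{equation}

\begin{lemma}\label{linear}
Let $\sigma\in\{0,1\}$, $\zeta_\tau\in\HH^\sigma_\tau$ and $h\in L^2_{loc}([\tau,\infty);H^\sigma)$. Then \eqref{lin} has a unique solution, and $(p,p_t)$ is continuous in $H^{\sigma+1}\times H^\sigma$. There are $C,\omega>0$, depending only on $\Omega$ and the kernel, such that for all $\varpi\in(0,1]$,
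\begin{align}
\big(\|\zeta\|^2_{\HH_t}\big)'&\le-\DD-2\langle h,p_t\rangle,\label{energy}\\
\Psi'&\le-\|p_t\|^2+C\varpi^{-1}\DD+\varpi\|Ap+h\|_{-1}^2,\label{psi}\\
\|\zeta(t)\|^2_{\HH_t^\sigma}&\le Ce^{-\omega(t-\tau)}\|\zeta_\tau\|^2_{\HH^\sigma_\tau}+C\int_\tau^te^{-\omega(t-s)}\|h(s)\|_\sigma^2\dd s.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
The problem is diagonal in the eigenbasis of $A$, and each coefficient is the unique solution of a scalar linear Volterra equation. First suppose that only finitely many coefficients are nonzero. For such Galerkin solutions, the integral inequalities of \cite{CDGP,CDP} (see \cite[Lemmas 4.2 and 4.3]{LY}) give \eqref{energy} and, in view of $(M_4)$,
\begin{equation}\label{psi0}
\Psi'\le-\|p_t\|^2+C\DD+\|p\|_1^2+\frac2\kappa\langle\mathsf m,h\rangle .
\end{equation}
We remove the term $\|p\|_1^2$ as follows. For a constant vector $p_*$, the triple $(p-p_*,p_t,\psi)$ solves \eqref{lin} with forcing $h+Ap_*$, and it has the same $\Psi$ and $\DD$. Partition $[a,b]$, and apply \eqref{psi0} on each subinterval, taking for $p_*$ the value of $p$ at the left endpoint. Add the inequalities and let the mesh tend to zero. By continuity of $p$, we get
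\[
\Psi'\le-\|p_t\|^2+C\DD+\frac2\kappa\langle\mathsf m,Ap+h\rangle .
\]
Now \eqref{psi} follows from \eqref{basic} and $(M_5)$.

Testing \eqref{lin} with $2p$ gives
\[
(2\langle p,p_t\rangle)'\le2\|p_t\|^2-\tfrac32\|p\|_1^2+C\DD+C\|h\|^2 .
\]
Combine this with \eqref{energy} and with \eqref{psi} for $\varpi=1/16$. For small $\e>0$, the functional $W=\|\zeta\|^2_{\HH_t}+\e(2\langle p,p_t\rangle+4\Psi)$ is equivalent to $\|\zeta\|_{\HH_t}^2$ and satisfies $W'\le-\omega W+C\|h\|^2$. This proves \eqref{decay} for $\sigma=0$. The case $\sigma=1$ follows by applying $A^{1/2}$.

For general data, \eqref{decay} shows that the Galerkin solutions converge, locally uniformly in $t$. The inequalities pass to the limit, the terms containing $\DD$ by monotone convergence.
\end{proof}

Since $H^2\subset C(\overline\Omega)\cap W^{1,6}(\Omega)$, for $\|u\|_2,\|v\|_2\le R$ we have
\begin{equation}\label{mult}
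\|f'(u)w\|_1\le\mathcal Q(R)\|w\|_1,\qquad\|f(u)-f(v)\|_1\le\mathcal Q(R)\|u-v\|_1 .
\end{equation}

\begin{lemma}\label{smooth}
Fix $T>0$. The maps $U(t,\tau):\HH^1_\tau\to\HH^1_t$, $0\le t-\tau\le T$, are $C^1$. Their derivatives are bounded and uniformly continuous on $\BB^1_\tau(R)$, uniformly in $t$ and $\tau$. If $f\in C^\infty$, the same holds for derivatives of every order. For $\phi\in\NN$, the operator $DU(t,\tau)(\phi)$ is the solution operator of \eqref{lin} with $h=f'(\phi)p$.
\end{lemma}

\begin{proof}
The map $u\mapsto f(u)$ is $C^1$ from $H^2$ to $H^1$, with derivative bounded and uniformly continuous on bounded sets. If $f\in C^\infty$, the same is true of all its derivatives $f^{(j)}(u)w_1\cdots w_j$.

Fix $\phi\in\NN$. For a solution $z$, the difference $z-\phi$ solves \eqref{lin} with $h=f(u)-f(\phi)$. By Lemmas \ref{known}(iii) and \ref{linear}, $u$ belongs to $\mathcal X=C([\tau,t];H^2)$ and is bounded there by $\mathcal Q(R)$. It satisfies
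\[
u=\phi+\mathcal R_0(z_\tau-\phi)+\mathcal R_1(f(u)-f(\phi)),
\]
where $\mathcal R_0$ and $\mathcal R_1$ are linear operators with uniformly bounded norms and
\[
\|(\mathcal R_1h)(s)\|_2^2\le C\int_\tau^s\|h(y)\|_1^2\dd y .
\]
By this Volterra estimate and \eqref{mult}, the Neumann series for $(I-\mathcal R_1f'(u))^{-1}$ converges on $\mathcal X$, with a bound depending only on $R$ and $T$. The implicit function theorem and uniqueness show that $z_\tau\mapsto u$ is as smooth as $u\mapsto f(u)$, with
\[
Du=(I-\mathcal R_1f'(u))^{-1}\mathcal R_0 .
\]
The stated bounds follow from this formula and its derivatives. Finally, by \eqref{decay}, $z(t)$ is an affine function of $(z_\tau,f(u))$ with uniformly bounded norm.
\end{proof}

The next lemma treats two cases at once:
\begin{enumerate}
\item[(N)] $\zeta=z$ solves \eqref{eq}--\eqref{eta} and $\|z(t)\|_{\HH^1_t}\le R$ for $t\ge\tau$. We put $\mathcal P=\FF(p)$ and $\mathsf G=G(p)$.
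\item[(L)] $\zeta$ is an $\HH^1$-solution of \eqref{lin} with $h=f'(\phi)p$, where $\phi\in\NN$. We put $\mathcal P=\langle L_\phi p,p\rangle$ and $\mathsf G=L_\phi p$.
\end{enumerate}
In both cases \eqref{lin} holds with $Ap+h=\mathsf G$. We set
\[
\nu^2=\|p_t\|^2+\|\mathsf G\|_{-1}^2+\|\psi\|^2_{\MM_t}.
\]

\begin{lemma}\label{lyap}
There is $C_1$, depending on $R$ in case {\rm(N)} and on $\phi$ in case {\rm(L)}, such that the functionals
\[
\Theta=2\langle\mathsf G,A^{-1}p_t\rangle+C_1\Psi,\qquad\LL=\mathcal P+\|p_t\|^2+\|\psi\|^2_{\MM_t}+\e\Theta
\]
satisfy $|\Theta|\le C\nu^2$ and $\LL'\le-\e\nu^2$ for all sufficiently small $\e>0$.
\end{lemma}

\begin{proof}
The bound on $\Theta$ follows from \eqref{basic}. The derivative of $\mathcal P-\|p\|_1^2$ is $2\langle h,p_t\rangle$, so \eqref{energy} gives $(\mathcal P+\|p_t\|^2+\|\psi\|_{\MM_t}^2)'\le-\DD$.

The first term of $\Theta$ is the correction used by Haraux and Jendoubi \cite{HJ}. We have $\mathsf G_t=(A+a)p_t$, where $a=f'(p)$ or $a=f'(\phi)$ is bounded. Hence, for a suitable $C_1\ge1$,
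\begin{align*}
(2\langle\mathsf G,A^{-1}p_t\rangle)'&=2\langle(A+a)p_t,A^{-1}p_t\rangle-2\|\mathsf G\|_{-1}^2-2\langle\mathsf G,\mathsf m\rangle\\
&\le(C_1-1)\|p_t\|^2-\tfrac32\|\mathsf G\|_{-1}^2+C\DD .
\end{align*}
With \eqref{psi} for $\varpi=1/(2C_1)$, we obtain $\Theta'\le-\|p_t\|^2-\|\mathsf G\|_{-1}^2+C\DD$. The claim now follows from \eqref{basic}.
\end{proof}

We shall use the following consequence of the compact embedding $H^2\subset H^1\cap C(\overline\Omega)$:
\begin{equation}\label{near}
\sup\big\{\dist_{H^1}(u,\NN):\ \|u\|_2\le R,\ \|G(u)\|_{-1}\le\varsigma\big\}\to0\quad\text{as }\varsigma\to0.
\end{equation}
Here $R$ is any fixed number with $\|\phi\|_2\le R$ on $\NN$. We also need a uniform form of the {\L}ojasiewicz--Simon inequality \cite{Sim,HJ}, and we recall its proof in our setting.

\begin{lemma}\label{LS}
Let $f$ be real-analytic. Then $\CC$ is finite, and for every $R$ there are $\theta\in(0,1/2]$ and $C$ such that
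\[
\dist(\FF(u),\CC)^{1-\theta}\le C\|G(u)\|_{-1}\quad\text{whenever }\|u\|_2\le R.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\phi\|_2\le R$ on $\NN$. Fix $\phi\in\NN$, and let $\Pi_0$ be the orthogonal projection of $H$ onto $\ker L_\phi$. The map $\mathcal G(v)=G(\phi+v)+\Pi_0v$ is analytic from a neighborhood of $0$ in $H^2$ to $H$. Its derivative $L_\phi+\Pi_0$ at $0$ is an isomorphism from $H^2$ to $H$ and from $H^1$ to $H^{-1}$. For small $\xi\in\ker L_\phi$, put $v_\xi=\mathcal G^{-1}(\xi)$ and $\Gamma(\xi)=\FF(\phi+v_\xi)$. The function $\Gamma$ is analytic on a finite-dimensional space. So $|\Gamma(\xi)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(\xi)|$ near $0$ for some $\theta\in(0,1/2]$, by the {\L}ojasiewicz inequality.

Let $u=\phi+v$ with $\|u\|_2\le R$ and $\|v\|_1$ small. By interpolation, $v$ is small in $L^\infty$. For $\xi=\Pi_0v$ we have
\[
G(u)=\mathcal G(v)-\mathcal G(v_\xi)=(L_\phi+\Pi_0+a)(v-v_\xi)
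\]
with $\|a\|_{L^\infty}$ small. Thus $\|v-v_\xi\|_1\le C\|G(u)\|_{-1}$. Consequently $\|G\|_{-1}\le C\|G(u)\|_{-1}$ on the segment from $u$ to $\phi+v_\xi$. Since $D\FF=2G$, it follows that
\[
|\nabla\Gamma(\xi)|\le C\|G(u)\|_{-1},\qquad|\FF(u)-\Gamma(\xi)|\le C\|G(u)\|^2_{-1}.
\]
Hence $|\FF(u)-\FF(\phi)|^{1-\theta}\le C\|G(u)\|_{-1}$.

In particular, $\FF$ is locally constant on the compact set $\NN$, so $\CC$ is finite. Cover $\NN$ by finitely many of these $H^1$-neighborhoods and take the least $\theta$. Outside their union, $\|G(u)\|_{-1}$ is bounded below by \eqref{near}.
\end{proof}

When $\CC$ is finite, we write $\CC=\{c_1,\dots,c_q\}$ and $\NN_i=\{\phi\in\NN:\FF(\phi)=c_i\}$.

\begin{lemma}\label{itin}
Let $\NN$ be finite or let $f$ be real-analytic. For all $R,\delta>0$ there is $\ell$ with the following property. If a solution satisfies $\|z(t)\|_{\HH^1_t}\le R$ for $t\ge\tau$, then there are disjoint, possibly empty, intervals $I_1,\dots,I_q\subset[\tau,\infty)$ and points $\phi_i\in\NN_i$ such that
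\[
\|z(t)-\phi_i\|_{\HH^1_t}\le\delta\ \text{ for }t\in I_i,\qquad\Big|[\tau,\infty)\setminus\bigcup_iI_i\Big|\le\ell .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lyap} in case (N), with $\e$ fixed. The function $\LL$ is bounded and nonincreasing, and
\begin{equation}\label{LF}
|\LL-\FF(u)|\le C\nu^2,\qquad\int_\tau^\infty\nu^2\dd t\le C.
\end{equation}
Let $\varsigma>0$ be smaller than half the least gap in $\CC$. The sets $J_i=\{t:|\LL(t)-c_i|<\varsigma\}$ are disjoint intervals. By \eqref{near} and \eqref{LF}, $\nu\ge c(\varsigma)>0$ outside their union. The complement of the union therefore has measure at most $C(\varsigma)$.

Discard the intervals $J_i$ of length less than $2$, and consider one that remains. Below, $o(1)$ denotes quantities that tend to $0$ with $\varsigma$, uniformly over all the solutions under consideration. We have $\int_{J_i}\nu^2\dd t\le C\varsigma$. So every unit subinterval of $J_i$ contains a time at which $\nu^2\le C\varsigma$, and on that subinterval $u$ moves by at most $C\varsigma^{1/2}$ in $H$. By \eqref{near}, $\dist_H(u(t),\NN)=o(1)$ on $J_i$. We claim that a single $\phi_i\in\NN$ satisfies
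\begin{equation}\label{single}
\|u(t)-\phi_i\|=o(1)\quad\text{on }J_i.
\end{equation}

If $\NN$ is finite, this follows from the continuity of $u$. If $f$ is analytic, Lemma \ref{LS} and \eqref{LF} give $|\LL-c_i|^{1-\theta}\le C\nu$ on $J_i$. The function $\Xi=|\LL-c_i|^\theta\operatorname{sgn}(\LL-c_i)$ is nonincreasing. At almost every point of $J_i$ where $\LL\ne c_i$, its derivative is at most
\[
-\theta\e|\LL-c_i|^{\theta-1}\nu^2\le-c\nu .
\]
On the interval where $\LL=c_i$, we have $\nu=0$ almost everywhere. Therefore
\[
\int_{J_i}\|u_t\|\dd t\le\int_{J_i}\nu\dd t\le C\varsigma^\theta,
\]
which proves \eqref{single} in this case too.

By interpolation, $\|u(t)-\phi_i\|_1=o(1)$ on $J_i$. Evaluating \eqref{LF} at a time when $\nu^2\le C\varsigma$, we find $\FF(\phi_i)=c_i+o(1)$. So $\phi_i\in\NN_i$ when $\varsigma$ is small. Finally, apply \eqref{decay} to $z-\phi_i$, with $h=f(u)-f(\phi_i)$, and use \eqref{mult}. For $a\le t$ in $J_i$, we get
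\[
\|z(t)-\phi_i\|^2_{\HH^1_t}\le Ce^{-\omega(t-a)}+o(1).
\]
Fix $\varsigma$ small, and obtain $I_i$ by removing from $J_i$ an initial segment of bounded length.
\end{proof}

Now fix $T>0$ so that $Ce^{-\omega T}\le1/4$, with the constants of \eqref{decay}. For $t_0\in\R$, put
\begin{equation}\label{grid}
X_n=\HH^1_{t_0+nT},\qquad S_n=U(t_0+(n+1)T,\,t_0+nT),\qquad Y=H^2 .
\end{equation}
For $\phi\in\NN$, let $\Pi_-$ and $\Pi_0$ be the spectral projections of $L_\phi$ onto its negative eigenspaces and onto its kernel.

\begin{lemma}\label{split}
Let $\phi\in\NN$. For all sufficiently small $|\vartheta|>0$, the maps \eqref{grid} have an $e^{-\vartheta T}$-splitting at $\phi$ with
\[
P_n(p,v,\psi)=(\Pi p,0,0),\qquad\Pi=\begin{cases}\Pi_-+\Pi_0,&\vartheta>0,\\ \Pi_-,&\vartheta<0.\end{cases}
\]
Its dimension is $m(\phi)$ in the first case and $m_-(\phi)$ in the second.
\end{lemma}

\begin{proof}
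Use Lemma \ref{lyap} in case (L). Here $\LL$ is a quadratic form on $\HH_t$, bounded uniformly in $t$. The quantities $\|L_\phi p\|_{-1}$ and $\|p-\Pi_0p\|_1$ are equivalent. Hence $|\LL|\le C_2\nu^2$, and $\nu^2+\|\Pi_0p\|^2$ is equivalent to $\|\zeta\|^2_{\HH_t}$. If $\Pi_-p=0$, then $\langle L_\phi p,p\rangle\ge c\|L_\phi p\|_{-1}^2$. We can thus fix $\e$ so small that $\LL\ge0$ whenever $\Pi_-p=0$. For $\zeta=(p,0,0)$ we have $\LL=\langle L_\phi p,p\rangle$.

Let $C_2|\vartheta|\le\e/4$ and $\rho=e^{-\vartheta T}\ge1/2$. Define
\[
W_t(\zeta)=\LL-\tfrac\e8\vartheta\|\Pi_0p\|^2 .
\]
For either sign of $\vartheta$, the form $W_t$ is nonnegative on $\ker P_n$. It is negative definite and independent of $t$ on the range $Y_\phi$ of $\Pi$. Along solutions,
\begin{align*}
W'+\vartheta W&\le-\tfrac{3\e}4\nu^2+\tfrac\e4|\vartheta|\,\|\Pi_0p\|\,\|p_t\|-\tfrac\e8\vartheta^2\|\Pi_0p\|^2\\
&\le-\tfrac\e2\nu^2-\tfrac\e{16}\vartheta^2\|\Pi_0p\|^2\le-c_\vartheta\|\zeta\|^2_{\HH_t}.
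\end{align*}
For $b=a+T$, this inequality, together with \eqref{decay} and \eqref{mult}, gives
\begin{align*}
W_b(\zeta(b))&\le\rho W_a(\zeta(a))-c\int_a^b\|p\|_1^2\dd t,\\
\|\zeta(b)\|^2_{\HH^1_b}&\le\tfrac14\|\zeta(a)\|^2_{\HH^1_a}+C\int_a^b\|p\|_1^2\dd t .
\end{align*}
Put $V_t=W_t+\varkappa\|\cdot\|^2_{\HH^1_t}$, with $\varkappa>0$ so small that $C\varkappa\le c$ and $V_t\le0$ on $Y_\phi$. Then
\[
V_b(\zeta(b))\le\rho V_a(\zeta(a))-\tfrac\varkappa4\|\zeta(a)\|^2_{\HH^1_a}.
\]
By Lemma \ref{smooth}, the forms $V_{t_0+nT}$ satisfy \eqref{sp1}--\eqref{sp3}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemma \ref{smooth}, the maps \eqref{grid} satisfy $(H_1)$. They satisfy $(H_\infty)$ if $f\in C^\infty$.

\emph{Lower bounds.}
Fix $t\in\R$ and $\phi\in\NN$, and take $t_0=t$ in \eqref{grid}. The projection $P_0$ of Lemma \ref{split} is also bounded from $\HH_t$ to $Y_\phi$. The constant family $D_\phi$ is uniformly bounded in $\HH_\tau$.

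For $\vartheta<0$, Lemma \ref{local}(iii) shows that $P_0(U(t,t-nT)D_\phi-\phi)$ contains a fixed ball of $Y_\phi$ for every $n\geq1$. Letting $n\to\infty$, we see that the compact set $P_0(A(t)-\phi)$ contains this ball. Hence $\dim_H(A(t);\HH_t)\ge m_-(\phi)$.

Now let $E$ be an exponential attractor with rate $\beta$, and take $\vartheta>0$. By Lemma \ref{local}(iii), for large $n$ the ball of radius $\delta_\phi e^{-\vartheta nT/2}$ about $0$ in $Y_\phi$ lies within distance $Ce^{-\beta nT}$ of $P_0(E(t)-\phi)$. Comparing volumes in $Y_\phi$, we find
\[
N(E(t),e^{-\beta nT})\ge c\,e^{m(\phi)(\beta-\vartheta/2)nT}.
\]
Thus $\dim_f(E(t);\HH_t)\ge m(\phi)(1-\vartheta/(2\beta))$. Letting $\vartheta\to0$ completes the proof of (i).

\emph{Upper bounds.}
Let $B(t)$ be the closure in $\HH^1_t$ of $\bigcup_{\tau\le t}U(t,\tau)\BB^1_\tau(R_1)$. By Lemmas \ref{known}(iii) and \ref{smooth}, this family is uniformly bounded in $\HH^1_t$ and $U(t,\tau)B(\tau)\subset B(t)$. Take $t_0=0$ and $B_n=B(nT)$.

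The complement of the intervals in Lemma \ref{itin} consists of at most $q+1$ intervals. It therefore contains at most $\ell/T+q+1$ points of $T\mathbb Z$, which gives $(H_2)$. Lemma \ref{split} with $\vartheta>0$ gives $(H_3)$, with $k_i=\max_{\phi\in\NN_i}m(\phi)$. So Theorem \ref{abstract} applies, with $k=m_\Sigma$ in case (ii) and $k=m$ in case (iii). Set
\[
E(t)=U(t,nT)E_n,\qquad nT\le t<(n+1)T.
\]
Then $E(t)\subset B(t)$ and $U(t,\tau)E(\tau)\subset E(t)$. By the Lipschitz bound of Lemma \ref{smooth}, $E(t)$ is compact in $\HH^1_t$, its fractal dimension there is at most $k$, and
\begin{equation}\label{attr}
\dist_{\HH^1_t}\big(U(t,s)\BB^1_s(R_1),E(t)\big)\le Ce^{-\beta(t-s)/T},\qquad t\ge s.
\end{equation}

It remains to attract bounded subsets of $\HH_\tau$. By Lemma \ref{known}(ii), it suffices to treat $z\in\BB_\tau(R_0+1)$. Let $s=t-\theta(t-\tau)$ with $\theta\in(0,1)$. Lemma \ref{known}(iv) provides $z'\in\BB^1_s(R_1)$ within distance $Ce^{-\omega_1(1-\theta)(t-\tau)}$ of $U(s,\tau)z$ in $\HH_s$. Lemma \ref{known}(i) and \eqref{attr} then give
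\[
\dist_{\HH_t}(U(t,\tau)z,E(t))\le Ce^{[L\theta-\omega_1(1-\theta)](t-\tau)}+Ce^{-\beta\theta(t-\tau)/T},
\]
with $L$ independent of $\theta$. Both terms decay exponentially when $\theta$ is small. Hence $E$ is an exponential attractor, and (ii) is proved. Part (iii) follows from (i) and the inequality $\dim_f(E(t);\HH_t)\le\dim_f(E(t);\HH^1_t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The global attractor is invariant and uniformly bounded, so $A(t)\subset E(t)$ for every exponential attractor.

The map $u\mapsto Au+f(u)$ is a proper $C^1$ Fredholm map of index zero from $H^2$ to $H$. By the Sard--Smale theorem \cite{Sma}, its regular values form an open dense set. If $g$ is a regular value, then $\NN$ is finite and $m_-=m$. Thus (i) follows from Theorem \ref{main}.

For (ii), the min-max principle and $L_\phi\ge A-b$ give $m\le\#\{j:\lambda_j\le b\}$. The last bound is the Li--Yau inequality $\lambda_j\ge\frac35(6\pi^2j/|\Omega|)^{2/3}$ of \cite{LiYau}. In the cubic case with $g=0$, the function $\phi=0$ is an equilibrium and $L_0=A-b$. This gives the stated equalities.
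\end{proof}

\section{Damped wave equations and the role of smoothness}

Consider the weakly damped ($\alpha=0$) and Kelvin--Voigt ($\alpha=1$) equations
\begin{equation}\label{dw}
u_{tt}+\gamma A^\alpha u_t+Au+f(u)=g,\qquad\gamma>0,
\end{equation}
with $g\in H$, $f\in C^2(\R)$ and $f(0)=0$. Suppose that \eqref{dw} generates a semigroup on $H^1\times H$ whose trajectories include all solutions that are locally bounded in $H^2\times H^1$. Suppose also that it has a global attractor $\mathcal A_\gamma$ which is bounded in $H^2\times H^1$. These facts are known under Assumption \ref{ass}(i) \cite{BV,PZ}, and for the quintic nonlinearities treated in \cite{KSZ,PZ}. Define $\NN$, $m_-$, $m$ and $m_\Sigma$ as in Section 3. They do not depend on $\gamma$ or $\alpha$.

\begin{theorem}\label{wave}
Under these assumptions, $\dim_H\mathcal A_\gamma\ge m_-$, and the following hold for every $\gamma>0$.
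\begin{enumerate}[(i)]
\item If $\NN$ is finite, then $\dim_f\mathcal A_\gamma\le m_\Sigma$.
\item If $f$ is real-analytic, or if $f\in C^\infty$ and $\NN$ is finite, then $\dim_f\mathcal A_\gamma\le m$.
\end{enumerate}
In particular, $\dim_f\mathcal A_\gamma=\dim_H\mathcal A_\gamma=m$ if $f\in C^\infty$ and all equilibria are nondegenerate.
\end{theorem}

\begin{proof}
The linear equation associated with \eqref{dw} has the form \eqref{lin}, with $\mathsf m=\gamma A^{\alpha-1}p_t$ and no component $\psi$. Put $\DD=2\gamma\|p_t\|_\alpha^2$ and $\Psi=0$. Then \eqref{basic} holds, \eqref{energy} is the energy identity, and \eqref{psi} holds because $\|p_t\|^2\le C\DD$. Estimate \eqref{decay} follows as before. These are the only properties of the memory term used in the rest of Section 4.

Let $R$ bound $\mathcal A_\gamma$ in $H^2\times H^1$. The set $\NN\subset\mathcal A_\gamma$ is compact in $H^2$. Hence Lemmas \ref{lyap}--\ref{itin} apply to the trajectories on $\mathcal A_\gamma$.

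To define the maps $S_n$, multiply $f$ by a smooth cutoff that equals $1$ on an open interval containing the values of all $u$ with $\|u\|_2\le R+1$. The new function satisfies $\|f(u)\|_1\le C\|u\|_1$. By \eqref{decay}, the solutions of the modified equation are bounded in $H^2\times H^1$ on bounded time intervals, uniformly over bounded sets of data. This replaces Lemma \ref{known}(iii) in the proof of Lemma \ref{smooth}. The modification affects neither the trajectories on $\mathcal A_\gamma$, nor the linearizations in Lemma \ref{split}, nor the orbits in Lemma \ref{local}(iii).

Theorem \ref{abstract} with $B_n=\mathcal A_\gamma$ now yields (i) and (ii), since invariance forces $\mathcal A_\gamma\subset E_0$. The lower bound is obtained as in Section 5.
\end{proof}

Thus, in these cases, the fractal dimension stays bounded as $\gamma\to0$. Moreover, for smooth $f$ and nondegenerate equilibria, the attractor of the aging material has at every time the same dimension as the attractor of its Kelvin--Voigt limit.

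Finally, we show that finite smoothness does not suffice in Corollary \ref{gradient}. The indices of two consecutive saddles can then contribute jointly to the dimension.

\begin{theorem}\label{counter}
For every integer $r\ge3$ and every $\varsigma>0$, there is a coercive function $\Phi\in C^r(\R^3)$ with finitely many critical points, all nondegenerate, such that the global attractor $\mathcal A$ of the gradient flow of $-\Phi$ satisfies
\[
\dim_H\mathcal A=2,\qquad\dim_f\mathcal A>3-\varsigma .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. The potential.}
Let $\Phi_1\in C^\infty(\R)$ be even, with $\Phi_1''(0)<0$ and $\Phi_1'<0$ on $(0,1)$. Require also that $\Phi_1'=-1$ on $[1/4,3/4]$ and that $\Phi_1(s)=(s-1)^2/2$ for $s\ge0.9$. For $x\in\R^2$ put $\Phi_0(x)=\Phi_1(x_1)+\Phi_1(x_2)$.

Fix an integer $n\ge1$ and a number $\lambda>0$. Let $v$ be smooth and nondecreasing, with $v=-\lambda$ on $(-\infty,10^{-3}]$ and $v=1$ on $[2\cdot10^{-3},\infty)$. Let
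\[
w(s)=s^{(n+1)(r+1)}\sin(s^{-n})\ \text{ for }s>0,\qquad w(s)=0\ \text{ for }s\le0 .
\]
Then $w\in C^r(\R)$. Take $0\le\chi\in C_c^\infty((0.45,0.55)^2)$ with $\chi(1/2,1/2)>0$, and put $b(x)=\chi(x)w(x_1-x_2)$. We choose $\chi$ so small that $|b|\,|\nabla b|\le1$. For $(x,y)\in\R^2\times\R$, define
\[
\Phi(x,y)=\Phi_0(x)+\tfrac12v(\Phi_0(x))y^2+\tfrac14y^4-b(x)y .
\]
The flow is
\begin{equation}\label{ode}
\dot x=-\big(1+\tfrac12v'(\Phi_0)y^2\big)\nabla\Phi_0+y\nabla b,\qquad\dot y=-v(\Phi_0)y-y^3+b .
\end{equation}

Over the support of $\chi$ we have $v(\Phi_0)=1$ and $|\nabla\Phi_0|=\sqrt2$. There $\dot y=0$ implies $|y|\le|b|$, and hence $\dot x\ne0$. So every critical point of $\Phi$ lies over one of the nine critical points of $\Phi_0$. Near these points $v(\Phi_0)$ is constant: it equals $-\lambda$ at the minima and $1$ at the others. Thus the critical points are finitely many and nondegenerate, and their largest index is $2$. The attractor is the union of their unstable manifolds, so $\dim_H\mathcal A=2$.

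\emph{Step 2. Passage through the perturbation.}
For $\xi\in K=[0.3,0.4]^2$, the backward orbit of $(\xi,0)$ stays in the plane $y=0$ and tends to the origin. Hence $K\times\{0\}\subset\mathcal A$. Let $(x,y)$ be the solution of \eqref{ode} starting at $(\xi,0)$, and let $x^0$ solve $\dot x^0=-\nabla\Phi_0(x^0)$ with $x^0(0)=\xi$. The curve $x^0$ crosses $[0.3,0.6]^2$ once, with velocity $(1,1)$, and converges to $x_*=(1,1)$. Fix $T_0$ such that $\Phi_0(x^0(T_0))<10^{-3}$ for all $\xi\in K$.

Let $l>0$ be small, put $\sigma=l^{n+1}$, and suppose that $s=\xi_1-\xi_2\in[l,2l]$. Constants below are independent of $l$. We have $b(x^0(t))=\chi(x^0(t))w(s)$. Within distance $l$ of $x^0(t)$, we have $|b|\le C\sigma^{r+1}$ and $|\nabla b|\le C\sigma^r$. Gronwall's inequality and a continuity argument give, on $[0,T_0]$,
\[
|y|\le C\sigma^{r+1},\qquad|x-x^0|\le C\sigma^{2r+1}.
\]
Consequently $\dot y=-v(\Phi_0(x^0))y+\chi(x^0)w(s)+O(\sigma^{3r+1})$. It follows that
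\begin{equation}\label{melnikov}
y(T_0)=a(\xi)w(s)+O(\sigma^{3r+1}),\qquad\text{with }a(\xi)\ge c>0.
\end{equation}
For $t\ge T_0$, the system reduces to $\dot x=x_*-x$ and $\dot y=\lambda y-y^3$.

\emph{Step 3. Counting.}
Let $\xi_2$ run through $c/\sigma$ points of $[0.3,0.35]$ that are $\sigma$-separated. Let $s$ run through the intervals $\{s>0:|s^{-n}-2\pi j|\le\pi/2\}$, $j\in\mathbb N$, that are contained in $[l,2l]$. This produces at least $cl\sigma^{-2}$ segments in $K$, at mutual distances at least $c\sigma$. By \eqref{melnikov}, the values of $y(T_0)$ on each segment cover $[0,c\sigma^{r+1}]$.

Define $t_*$ by $e^{\lambda t_*}\sigma^{r+1}=1$. At time $T_0+t_*$, each segment has become a subset of $\mathcal A$ whose $y$-projection contains a fixed interval $[0,c]$. The map $\xi\mapsto x^0(T_0)$ is bi-Lipschitz on $K$, and $x(T_0)-x^0(T_0)=o(\sigma)$. So these subsets are at mutual distances greater than $2\e$, where
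\[
\e=c\,\sigma e^{-t_*}=c\,\sigma^{1+(r+1)/\lambda}.
\]
Therefore $N(\mathcal A,\e)\ge cl\sigma^{-2}\e^{-1}$. Letting $l\to0$, we obtain
\[
\dim_f\mathcal A\ge1+\frac{2-1/(n+1)}{1+(r+1)/\lambda}.
\]
The right-hand side exceeds $3-\varsigma$ when $n$ and $\lambda$ are large.
\end{proof}

\end{document}
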